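\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{definitn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{remrk}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Superimposed Codes in $l_p$ That Meet the Sphere Packing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic exponent of noise-tolerant superimposed codes in every $l_p$-norm, $1\le p<\infty$. For $K$ active codewords and any fixed minimum distance $d\in(0,1)$, it is $(1+o(1))(\log K)/(\min\{p,2\}K)$. This holds for weights in $\{0,1\}$, for weights in $\{0,\pm1\}$, and for arbitrary integer weights of total magnitude at most $K$. For $p\le2$ the codewords can be taken nonnegative. For these weights, the result closes the factor-two gap for Euclidean superimposed codes and the factor-four gaps left by Dai and Milenkovic for $l_1$-codes and nonnegative $l_1$-codes. In each case the sphere packing bound is the truth. The main tool is a low-density form of the Bose--Chowla theorem, in which each codeword occupies only a $K^{-1+o(1)}$ fraction of the coordinates. The case of $K$ weights of magnitude up to $t\ge2$ remains open, and we relate it to the redundancy problem for nonbinary codes.
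\end{abstract}

\section{Introduction}

A superimposed code allows a receiver to identify a few codewords after seeing only their superposition. The notion is due to Kautz and Singleton \cite{KS}. Ericson and Gy\"orfi \cite{EG} formulated its analogue over the reals: a Euclidean superimposed code (ESC) consists of $N$ unit vectors in $\mathbb{R}^m$ whose sums of at most $K$ terms are at distance at least $d$ from one another. Their random coding bound and the packing bound of F\"uredi and Ruszink\'o \cite{FR} place the best exponent $R=\limsup(\log N)/m$ in the range
\begin{equation}
(1-o(1))\frac{\log K}{4K}\le R\le(1+o(1))\frac{\log K}{2K}.\label{eq:old}
\end{equation}

Dai and Milenkovic \cite{DM} connected these codes with compressed sensing by allowing integer weights and other norms. For their weighted superimposed codes (WSCs) they recovered (\ref{eq:old}) in the Euclidean case. In the $l_1$-norm, with or without a nonnegativity constraint, their bounds have leading terms $(\log K)/(4K)$ and $(\log K)/K$. They left open whether the upper bound can be lowered when $p\ne2$. To our knowledge, no published work has narrowed these gaps.

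The gap in (\ref{eq:old}) has the same origin as the gap between the Gilbert--Varshamov and Hamming bounds. A packing argument counts about $N^K$ superpositions, while random coding must control about $N^{2K}$ pairs of them. In finite abelian groups, the construction of Bose and Chowla \cite{BC} overcomes this loss. Its elements are spread over the whole group, however. Written in digits, they are long vectors, and the normalization of the codewords then costs the entire factor $\log K$ in (\ref{eq:old}).

We show that a set of Bose--Chowla type can be represented by very sparse vectors, with a negligible increase in the number of digits. Sparse vectors are short, and the resulting codes meet the sphere packing bound in every $l_p$-norm. They separate all integer weight vectors of $l_1$-norm at most $K$. This settles the leading term for ESCs, and for all three families of \cite{DM} with the weight alphabet $\{0,\pm1\}$. We do not settle the case in which each of $K$ weights may have magnitude $t\ge2$.

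The construction borrows several known ideas. Lattices of principal divisors come from Rosenbloom and Tsfasman \cite{RT}, and the passage from power sums to $l_1$-distance is that of Roth and Siegel \cite{RS}. Multiplication in a large field through values on a curve is due to Chudnovsky and Chudnovsky \cite{CC}. Kedlaya and Umans \cite{KU} evaluate polynomials by passing to several variables, lifting to the integers and reducing modulo small primes. We combine their method with the explicit Chinese remainder theorem \cite{BS} and with the oversampling principle of the nonequispaced Fourier transform \cite{DR}. The closest sparse representations that we know are the non-rigidity theorems for Fourier matrices \cite{DL} and for Vandermonde matrices in small characteristic \cite{BGKM}. Here we need large characteristic, exponentially many columns, and a loss of only $1+o(1)$ in size.

Section~\ref{sec:app} interprets the result in two applications. Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:main} states the theorems. The proofs occupy Sections~\ref{sec:upper}--\ref{sec:nonbinary}, and Section~\ref{sec:concl} lists what remains open.

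\section{Two Applications}\label{sec:app}

Both settings below were proposed in \cite{DM}. In both, we take $K$ and $\log N/\log K$ to be large and $d$ to be fixed.

\emph{Signatures for the adder channel}: Each of $N$ users owns a signature of unit energy and transmits it with an integer amplitude $b_x$, where $\sum_xb_x^2\le K$. The receiver must recover all amplitudes despite an arbitrary disturbance of norm less than $d/2$. We show that the shortest possible signatures have length $(2+o(1))K\log N/\log K$. This is half the length given by the random coding bound.

\emph{Microarrays}: Each of $N$ targets distributes its hybridization over $m$ probes, so its codeword is a probability vector. Suppose that a sample contains at most $K$ units of target material in total, and that the readings have $l_1$-error less than $d/2$. We show that $(1+o(1))K\log N/\log K$ probes are necessary and sufficient in this model.

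\section{Definitions and Notation}\label{sec:def}

Logarithms are natural unless a base is shown, and $e(\theta)=e^{2\pi\ii\theta}$. The number of nonzero entries of $\bb$ is $\|\bb\|_0$. Throughout,
\[
1\le p<\infty,\qquad q=\min\{p,2\}.
\]
We consider three classes of weight vectors:
\begin{align*}
\mathcal{A}_K&=\{\bb\in\{0,1\}^N:\|\bb\|_0\le K\},\\
\mathcal{B}_{K,t}&=\{\bb\in\{-t,\dots,t\}^N:\|\bb\|_0\le K\},\\
\mathcal{W}_K&=\{\bb\in\Z^N:\|\bb\|_1\le K\}.
\end{align*}
They satisfy $\mathcal{A}_K\subset\mathcal{B}_{K,1}\subset\mathcal{W}_K$. The two classes of Section~\ref{sec:app} also lie between $\mathcal{A}_K$ and $\mathcal{W}_K$.

\begin{definitn}
A matrix $\mathbf{C}\in\mathbb{R}^{m\times N}$ is an \emph{$l_p$-code of distance $d$ for the class $\mathcal{S}$} if
\begin{enumerate}
\item each of its columns has $l_p$-norm one, and
\item $\|\mathbf{C}\bb_1-\mathbf{C}\bb_2\|_p\ge d$ for all distinct $\bb_1,\bb_2\in\mathcal{S}$.
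\end{enumerate}
The code is \emph{nonnegative} if $\mathbf{C}$ has no negative entry.
\end{definitn}

ESCs are the $l_2$-codes for $\mathcal{A}_K$, and the $l_p$-WSCs of \cite{DM} are the $l_p$-codes for $\mathcal{B}_{K,t}$. Let $m_p(N,d,\mathcal{S})$ be the least length of a code with $N$ codewords, and let $N_p(m,d,\mathcal{S})$ be the greatest size of a code of length $m$. The \emph{exponent} is
\[
R_p(d,\mathcal{S})=\limsup_{m\to\infty}\frac{\log N_p(m,d,\mathcal{S})}{m}.
\]

\section{On the Exponents of Superimposed Codes}\label{sec:main}

\begin{thm}\label{thm:exponent}
Fix $p\in[1,\infty)$ and $d\in(0,1)$, and let $\mathcal{S}$ be any of $\mathcal{A}_K$, $\mathcal{B}_{K,1}$ and $\mathcal{W}_K$. As $K\to\infty$,
\[
R_p(d,\mathcal{S})=(1+o(1))\,\frac{\log K}{\min\{p,2\}\,K}.
\]
For $p\le2$, the same formula holds for nonnegative codes.
\end{thm}

\begin{remrk}
For $p=2$, the theorem shows that the bound of F\"uredi and Ruszink\'o is tight. For $t=1$, it shows that the upper bounds in Theorems~1--3 of \cite{DM} are all tight. In particular, the best $l_1$-codes have asymptotically twice the exponent of the best Euclidean codes.
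\end{remrk}

Theorem~\ref{thm:exponent} follows from the next statement by letting first $N$ and then $K$ tend to infinity, since $\varepsilon$ is arbitrary. The statement also covers sparsity that is a small power of $N$, and it gives the dependence on the noise level.

\begin{thm}\label{thm:length}
For every $p\in[1,\infty)$ and $\varepsilon\in(0,1)$ there is a constant $C_0$ with the following property. If $K\ge C_0$, $N\ge K^{C_0}$, $K^{-1/\varepsilon}\le d\le1-\varepsilon$ and $\mathcal{A}_K\subset\mathcal{S}\subset\mathcal{W}_K$, then
\begin{equation}
(1-\varepsilon)\frac{K\log N}{\log(K^{1/q}/d)}\le m_p(N,d,\mathcal{S})\le(1+\varepsilon)\frac{K\log N}{\log(K^{1/q}/d)}.\label{eq:length}
\end{equation}
For $p\le2$, a nonnegative code achieves the right-hand inequality.
\end{thm}

The codes are built from the following low-density version of the Bose--Chowla theorem.

\begin{thm}\label{thm:sparse}
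For every $\delta\in(0,1)$ there is a constant $C_1$ with the following property. Let $K\ge C_1$, $N\ge K^{C_1}$ and $2\le L\le K^{1/\delta}$ be integers. Then there is a matrix $\bS\in\{0,1,\dots,L-1\}^{M\times N}$ such that
\begin{enumerate}
\item $K\le M\le(1+\delta)K\log N/\log L$;
\item each column has at most $K^{-1+\delta}M$ nonzero entries;
\item $\bS\bb\ne\mathbf{0}$ for every $\bb\in\Z^N$ with $0<\|\bb\|_1\le2K$.
\end{enumerate}
\end{thm}

Here is an outline of the proof. The columns correspond to places of a curve over a finite field. A short integer relation among them would produce a nonzero function with more zeros than poles. Almost all of the conditions that force these zeros can be split into blocks, one for each of many rational points. In a given block, a column contributes the array of monomials $wy_1^{j_1}\cdots y_r^{j_r}$, for some field elements $w,y_1,\dots,y_r$. The key fact is that \emph{every such array is the reduction of an integer array that is nearly sparse in one fixed, slightly oversampled, complex Fourier frame}. We store the rounded Fourier coefficients in place of the array. The remaining conditions are so few that they can be stored directly.

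Our last result explains the difficulty with larger weights. Let $A_a(N,D)$ be the largest size of a code of length $N$ and Hamming distance $D$ over an alphabet of size $a$. The \emph{redundancy coefficient} \cite{YD} is
\[
c(a,D)=\liminf_{N\to\infty}\frac{\log\left(a^N/A_a(N,D)\right)}{\log N}.
\]

\begin{prop}\label{prop:nonbinary}
For all $K$, $t$ and $d\in(0,1)$,
\[
c(t+1,2K+1)\cdot R_1(d,\mathcal{B}_{K,t})\le\log(3+8tK/d).
\]
\end{prop}

\begin{remrk}
The Hamming bound gives $c(a,2K+1)\ge K$, with equality for $a=2$. BCH codes give $c(a,2K+1)\le\lceil(2K-1)(1-1/a)\rceil$ for prime powers $a$. Yekhanin \cite{Y} recently proved $c(a,2K+1)\le2K-2$ for all $a$ and $K\ge2$. If the case $p=1$ of Theorem~\ref{thm:exponent} extended to $\mathcal{B}_{K,t}$ for every fixed $t$, then $c(a,2K+1)$ would be $(1+o(1))K$ over every alphabet. This is far beyond what is known.
\end{remrk}

\section{Proof of the Upper Bound on the Exponent}\label{sec:upper}

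We prove the left-hand inequality in (\ref{eq:length}). As in \cite{FR}, the point is that many superpositions lie in one small ball.

Let $\mathbf{v}_1,\dots,\mathbf{v}_K$ be unit vectors in $l_p$, and let $\xi_1,\dots,\xi_K$ be independent uniform signs. For real numbers $a_i$,
\[
\mathrm{E}\Big|\sum_i\xi_ia_i\Big|^p\le p^{p/2}\Big(\sum_ia_i^2\Big)^{p/2}\le p^{p/2}K^{p/q-1}\sum_i|a_i|^p.
\]
The first step is Khintchine's inequality. The second is monotonicity of norms if $p\le2$, and H\"older's inequality if $p>2$. Summing over the coordinates gives
\begin{equation}
\mathrm{E}\Big\|\sum_i\xi_i\mathbf{v}_i\Big\|_p\le\sqrt{p}\,K^{1/q}.\label{eq:type}
\end{equation}

Given a code for $\mathcal{A}_K$, form $K$ disjoint groups of $\lfloor N/K\rfloor$ codewords each. Draw $\mathbf{X}_i$ uniformly from the $i$th group, independently for different $i$, and let $\mathbf{X}_i'$ be independent copies. By Jensen's inequality, symmetry and (\ref{eq:type}),
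\[
\mathrm{E}\Big\|\sum_i(\mathbf{X}_i-\mathrm{E}\mathbf{X}_i)\Big\|_p\le\mathrm{E}\Big\|\sum_i\xi_i(\mathbf{X}_i-\mathbf{X}_i')\Big\|_p\le2\sqrt{p}\,K^{1/q}.
\]
Hence at least half of the $\lfloor N/K\rfloor^K$ possible sums lie in a ball of radius $4\sqrt{p}K^{1/q}$. The open balls of radius $d/2$ around these sums are disjoint, so
\[
\tfrac12\lfloor N/K\rfloor^K\le\left(1+8\sqrt{p}\,K^{1/q}/d\right)^m.
\]
Taking logarithms proves the claim when $C_0$ is large.

\section{Proof of the Low-Density Bose--Chowla Theorem}\label{sec:sparse}

Fix an integer $r\ge30/\delta^2$. In this section $K$ is sufficiently large in terms of $r$, and $N\ge K^{3r^2}$. Asymptotic notation refers to $K\to\infty$ and is uniform in $N$ and $L$. Put
\[
J=\lfloor K^{1/(r+2)}\rfloor+1,\qquad J'=J+\lceil J/\log J\rceil,\qquad\mathcal{J}=\{0,\dots,J-1\}^r.
\]
Then $K<J^{r+2}=(1+o(1))K$ and $(J')^r=(1+o(1))J^r$. Choose a prime $P\equiv3\pmod4$ with $K^r\le P\le2K^r$, and identify
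\[
\F_Q=\Z[\ii]/P\Z[\ii],\qquad Q=P^2.
\]
For $\mathbf{y}=(y_1,\dots,y_r)$ and $\bj\in\mathcal{J}$, write $\mathbf{y}^{\bj}=y_1^{j_1}\cdots y_r^{j_r}$, with $0^0=1$.

\subsection{Sparse Expansions of Monomial Arrays}

\begin{lemma}\label{lem:inner}
For every $w\in\F_Q$ and $\mathbf{y}\in\F_Q^r$ there are arrays $z:\mathcal{J}\to\Z[\ii]$ and $\Phi:(\Z/J'\Z)^r\to\Z[\ii]$ such that
\begin{enumerate}
\item $z(\bj)$ reduces to $w\mathbf{y}^{\bj}$ modulo $P$ for every $\bj\in\mathcal{J}$;
\item $\Phi$ has at most $J^7$ nonzero entries, each of modulus less than $K^{r+2}$;
\item for every $\bj\in\mathcal{J}$,
\begin{equation}
\Big|z(\bj)-J^{-r-10}\sum_{\bk}\Phi(\bk)\,e(\bk\cdot\bj/J')\Big|<\frac1{2K}.\label{eq:inner}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Call a quantity \emph{negligible} if it is $O(J^{-c})$ for every fixed $c$, uniformly in $w$, $\mathbf{y}$ and $\bj$. Note that $P$ is bounded by a fixed power of $J$.

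\emph{Step 1: Lifting.} Replace $w,y_1,\dots,y_r$ by representatives in $\Z[\ii]$ whose real and imaginary parts lie in $\{1,\dots,P\}$. The Gaussian integer $\mu(\bj)=w\mathbf{y}^{\bj}$ then has modulus at most $(2P)^{rJ}$. Let $\ell$ range over the primes up to $J^2$ that do not divide the positive integer $\prod_\nu|y_\nu|^2$, and let $\Pi$ be their product. By the prime number theorem, $\Pi\ge2^{J^2}/(2P^2)^r$. Therefore $P|\mu(\bj)|/\Pi$ is negligible.

\emph{Step 2: Chinese remaindering.} Let $a_\ell(\bj)$ be the Gaussian integer with real and imaginary parts in $\{0,\dots,\ell-1\}$ that satisfies
\[
a_\ell(\bj)\,\Pi/\ell\equiv\mu(\bj)\pmod{\ell}.
\]
The Chinese remainder theorem, applied to real and imaginary parts, gives $u(\bj)\in\Z[\ii]$ with
\begin{equation}
\mu(\bj)=\sum_\ell\frac{\Pi}{\ell}\,a_\ell(\bj)-\Pi\,u(\bj).\label{eq:crt}
\end{equation}
Let $c_\ell$ and $c_*$ be the residues of $\Pi/\ell$ and $\Pi$ modulo $P$, taken in $\{0,\dots,P-1\}$. Define
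\[
z(\bj)=\sum_\ell c_\ell\,a_\ell(\bj)-c_*\,u(\bj).
\]
Claim 1) follows from (\ref{eq:crt}). Solving (\ref{eq:crt}) for $u(\bj)$ and substituting gives the identity of complex numbers
\begin{equation}
z(\bj)=\sum_\ell\Big(c_\ell-\frac{c_*}{\ell}\Big)a_\ell(\bj)+\frac{c_*\,\mu(\bj)}{\Pi}.\label{eq:z}
\end{equation}
The last term is negligible by Step 1, and $|c_\ell-c_*/\ell|\le P$.

\emph{Step 3: Characters.} Each $y_\nu$ is invertible modulo $\ell$, and $a_\ell(\bj)$ depends on $\bj$ only through the class of $\mathbf{y}^{\bj}$ in $(\Z[\ii]/\ell\Z[\ii])^\times$. This abelian group has order at most $\ell^2\le J^4$, and $|a_\ell(\bj)|\le2J^2$. Expanding in its characters $\chi$, we obtain
\[
a_\ell(\bj)=\sum_\chi\gamma_{\ell,\chi}\prod_{\nu=1}^r\chi(y_\nu)^{j_\nu},\qquad|\gamma_{\ell,\chi}|\le2J^2.
\]
There are at most $J^2$ primes $\ell$. By (\ref{eq:z}), up to a negligible error, $z(\bj)$ is a linear combination of at most $J^6$ exponentials $e(\boldsymbol{\theta}\cdot\bj)$ with $\boldsymbol{\theta}\in\mathbb{R}^r$. The coefficients have modulus at most $2PJ^2$.

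\emph{Step 4: Moving the frequencies to a grid.} Apply Lemma~\ref{lem:grid} of the Appendix in each of the $r$ coordinates, and multiply the approximations. With $k_0=\lceil\log^4J\rceil$, this replaces each $e(\boldsymbol{\theta}\cdot\bj)$, up to a negligible error, by a combination of at most $(2k_0)^r$ functions $e(\bk\cdot\bj/J')$. The coefficients of that combination have total modulus at most $k_0^{2r}$. Thus $z(\bj)$ differs negligibly from a sum $\sum_{\bk}\lambda(\bk)e(\bk\cdot\bj/J')$ in which
\[
\|\lambda\|_0\le J^6(2k_0)^r\le J^7,\qquad|\lambda(\bk)|\le2PJ^8k_0^{2r}\le PJ^9.
\]

Let $\Phi(\bk)$ be a Gaussian integer nearest to $J^{r+10}\lambda(\bk)$. Then $\|\Phi\|_0\le J^7$ and $|\Phi(\bk)|\le PJ^{r+19}+1<K^{r+2}$, because $r\ge30$. Rounding adds an error of at most $J^7\cdot J^{-r-10}$. The left side of (\ref{eq:inner}) is therefore at most $2J^{-r-3}<1/(2K)$.
\end{IEEEproof}

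\subsection{Distributing the Checks over a Curve}

The facts (F1)--(F4) used below are stated in the Appendix. Set
\[
n=\left\lceil\Big(1+\frac1r\Big)\frac{\log N}{\log Q}\right\rceil.
\]
Since $N\ge K^{3r^2}\ge Q^r$, we have $n\ge2$ and
\begin{equation}
2rn\log K\le n\log Q\le(1+2/r)\log N.\label{eq:n}
\end{equation}

We need a curve $X$ over $\F_Q$ of genus $g\le n/K^2$ with more than $Kn$ rational points. If $Kn\le Q$, take the projective line. Otherwise, two applications of Bertrand's postulate give a prime $\ell\ne P$ with $n/K^2\le\ell\le4n/K^2$, and the modular curve $X_0(\ell)$ has the required properties by (F1).

By (F2), $X$ has at least $Q^n/(2n)\ge Q^{nr/(r+1)}\ge N$ places of degree $n$. Choose distinct such places $\pp_1,\dots,\pp_N$. Put
\[
D=J^2n+2g+rJ(n+2g)+1=(1+o(1))J^2n.
\]
Since $D\le Kn$, we can choose distinct rational points $\infty,o_1,\dots,o_D$. Let $\mathcal{L}(k)$ be the space of functions with a pole of order at most $k$ at $\infty$ and no other pole. By (F3), there is $Z\in\mathcal{L}(J^2n)$ with pole order exactly $J^2n$. We write $\Tr$ for the trace from the residue field of a place to $\F_Q$.

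For each $x\in\{1,\dots,N\}$ we make two choices. First, by (F3), choose $Y_{x,1},\dots,Y_{x,r}\in\mathcal{L}(n+2g)$ with
\begin{equation}
Y_{x,\nu}(\pp_x)=Z(\pp_x)^{J^{\nu-1}}.\label{eq:Y}
\end{equation}
Second, evaluation at $o_1,\dots,o_D$ is injective on $\mathcal{L}(D-1)$, so these evaluations span the dual of that space. Choose $w_{x,1},\dots,w_{x,D}\in\F_Q$ with
\begin{equation}
\Tr F(\pp_x)=\sum_{\tau=1}^Dw_{x,\tau}F(o_\tau)\qquad\text{for all }F\in\mathcal{L}(D-1).\label{eq:w}
\end{equation}

Let $\mathbf{y}_{x,\tau}=(Y_{x,1}(o_\tau),\dots,Y_{x,r}(o_\tau))$. Let $z_{x,\tau}$ and $\Phi_{x,\tau}$ be the arrays that Lemma~\ref{lem:inner} assigns to $(w_{x,\tau},\mathbf{y}_{x,\tau})$. Define the lattice
\[
\Lambda=\Big\{\bb\in\Z^N:\ \sum_xb_x=0,\ \text{ and }\sum_xb_xz_{x,\tau}=0\text{ for }1\le\tau\le D\Big\},
\]
where the last equations are equations between arrays of Gaussian integers.

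\begin{lemma}\label{lem:outer}
The lattice $\Lambda$ has a subgroup $\Lambda^*$ of index at most $2^{n/2}$ that contains no $\bb$ with $0<\|\bb\|_1\le2K$.
\end{lemma}

\begin{IEEEproof}
We first claim that, for every integer $k$ with $2g\le k\le Kn$, there is $F_k\in\mathcal{L}(k)$ of pole order exactly $k$ such that
\begin{equation}
\sum_xb_x\Tr F_k(\pp_x)=0\qquad\text{for all }\bb\in\Lambda.\label{eq:trace}
\end{equation}
Since $Kn<J^r\cdot J^2n$, we can write $k=k'+jJ^2n$ with $2g\le k'<J^2n+2g$ and $0\le j<J^r$. By (F3), choose $f\in\mathcal{L}(k')$ of pole order exactly $k'$, and set $F_k=fZ^j$. Write $j=\sum_\nu j_\nu J^{\nu-1}$ with $\bj\in\mathcal{J}$. By (\ref{eq:Y}), $F_k$ has the same value at $\pp_x$ as $f\prod_\nu Y_{x,\nu}^{j_\nu}$. The latter function lies in $\mathcal{L}(D-1)$, so (\ref{eq:w}) gives
\[
\sum_xb_x\Tr F_k(\pp_x)=\sum_{\tau=1}^Df(o_\tau)\sum_xb_x\,w_{x,\tau}\mathbf{y}_{x,\tau}^{\bj}.
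\]
The inner sum is the reduction modulo $P$ of $\sum_xb_xz_{x,\tau}(\bj)=0$. This proves (\ref{eq:trace}).

For $\bb\in\Lambda$, the divisor $\sum_xb_x\pp_x$ has degree zero. Let $\Lambda_1$ be the subgroup on which this divisor is principal. By (F2), $[\Lambda:\Lambda_1]\le Q^{2g}$. For $\bb\in\Lambda_1$, let $\phi_{\bb}$ be the unique function with divisor $\sum_xb_x\pp_x$ and $\phi_{\bb}(\infty)=1$. The map $\bb\mapsto\phi_{\bb}$ takes sums to products. Fix a local parameter $u$ at $\infty$, and for $k\ge1$ put
\[
\Lambda_k=\{\bb\in\Lambda_1:\phi_{\bb}=1+O(u^k)\}.
\]
The coefficient of $u^k$ defines a homomorphism $\Lambda_k\to\F_Q$ with kernel $\Lambda_{k+1}$. Hence $[\Lambda_k:\Lambda_{k+1}]\le Q$.

Now suppose that $2g\le k\le Kn$ and $P\nmid k$. Let $\bb\in\Lambda_k$, and write
\[
\phi_{\bb}=1+\alpha u^k+\cdots,\qquad F_k=\beta u^{-k}+\cdots,\quad\beta\ne0.
\]
The residue of $F_k\,\mathrm{d}\phi_{\bb}/\phi_{\bb}$ at $\infty$ is $k\alpha\beta$. By (F4) and (\ref{eq:trace}), this residue is zero. Thus $\alpha=0$, which shows that $\Lambda_k=\Lambda_{k+1}$.

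Take $\Lambda^*=\Lambda_{Kn+1}$. At most $2g+Kn/P$ of the indices $k\le Kn$ have $\Lambda_k\ne\Lambda_{k+1}$, so
\[
[\Lambda:\Lambda^*]\le Q^{4g+Kn/P}\le Q^{5n/K^2}\le2^{n/2}.
\]

Finally, let $\bb\in\Lambda^*$ with $\|\bb\|_1\le2K$. Since $\sum_xb_x=0$, the pole divisor of $\phi_{\bb}-1$ has degree $n\|\bb\|_1/2\le Kn$. This function vanishes to order at least $Kn+1$ at $\infty$, so it is identically zero. Therefore $\phi_{\bb}=1$ and $\bb=\mathbf{0}$.
\end{IEEEproof}

\subsection{The Matrix}

The lattice $\Lambda$ is the kernel of a homomorphism from $\Z^N$ to a free abelian group, so it is a direct summand of $\Z^N$. The quotient map from $\Lambda$ to $G=\Lambda/\Lambda^*$ therefore extends to a homomorphism $\kappa:\Z^N\to G$.

There is a list of at most $2\log_2|G|\le n$ elements of $G$ whose subset sums cover $G$. Indeed, in each cyclic factor of order $h\ge2$, take the multiples $2^i$ of a generator for $0\le i<\lceil\log_2h\rceil$. Let $\mathbf{c}_x$ be the indicator vector of a sublist whose sum is the image under $\kappa$ of the $x$th unit vector. Then $\sum_xb_x\mathbf{c}_x=\mathbf{0}$ implies $\kappa(\bb)=0$.

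Let $\sigma=\lceil(r+2)\log K/\log L\rceil+1$. Every integer of modulus less than $K^{r+2}$ has an expansion
\[
a_0+a_1L+\dots+a_{\sigma-2}L^{\sigma-2}-a_{\sigma-1}L^{\sigma-1},\qquad a_i\in\{0,\dots,L-1\},
\]
and all $\sigma$ digits of the integer zero vanish. Column $x$ of $\bS$ consists of
\begin{itemize}
\item the digits of the real and imaginary parts of all entries of $\Phi_{x,1},\dots,\Phi_{x,D}$;
\item the vector $\mathbf{c}_x$;
\item one entry equal to $1$.
\end{itemize}
We verify the three claims of Theorem~\ref{thm:sparse}.

\emph{Length.} We have
\[
2D(J')^r\sigma\le M\le2D(J')^r\sigma+n+1.
\]
Hence $M=(2+o(1))Kn\sigma$, and in particular $M\ge K$. Since $L\le K^{1/\delta}$, we also have $\sigma\le(r+2+2/\delta)\log K/\log L$. By (\ref{eq:n}) and the choice of $r$,
\[
M\le(1+o(1))\Big(1+\frac{4}{\delta r}\Big)\Big(1+\frac2r\Big)\frac{K\log N}{\log L}\le(1+\delta)\frac{K\log N}{\log L}.
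\]

\emph{Density.} A column has at most $2DJ^7\sigma+n+1\le4DJ^7\sigma$ nonzero entries. Their fraction is at most
\[
2J^{7-r}\le2K^{-1+9/(r+2)}\le K^{-1+\delta}.
\]

\emph{Absence of short relations.} Suppose that $\bS\bb=\mathbf{0}$ and $\|\bb\|_1\le2K$. An integer is a fixed linear combination of its digits, so $\sum_xb_x\Phi_{x,\tau}=0$ for every $\tau$. By (\ref{eq:inner}), the Gaussian integer $\sum_xb_xz_{x,\tau}(\bj)$ has modulus less than one, and hence is zero. The last row of $\bS$ gives $\sum_xb_x=0$. Thus $\bb\in\Lambda$. The rows containing the vectors $\mathbf{c}_x$ give $\kappa(\bb)=0$, so $\bb\in\Lambda^*$. Lemma~\ref{lem:outer} now shows that $\bb=\mathbf{0}$. This proves Theorem~\ref{thm:sparse}.

\section{Proof of the Lower Bound on the Exponent}\label{sec:lower}

We prove the right-hand inequality in (\ref{eq:length}). It suffices to treat $\mathcal{S}=\mathcal{W}_K$. Put
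\[
\delta=\varepsilon/20,\qquad L=\lfloor K^{(1-3\delta)/q}/d\rfloor,
\]
and let $K$ be large in terms of $p$ and $\varepsilon$. Then $2\le L\le K^{1/\delta}$ and
\begin{equation}
\log L\ge(1-4\delta)\log(K^{1/q}/d).\label{eq:L}
\end{equation}
Let $\bS$ be the matrix given by Theorem~\ref{thm:sparse} with $2N$ columns, denoted by $\bs_x$. Set $\Delta=K^{-\delta}M$. The sparsity of the columns gives
\begin{equation}
\|\bs_x\|_q^q\le L^qK^{-1+\delta}M\le d^{-q}K^{-\delta}\Delta.\label{eq:short}
\end{equation}

Call $\bb$ \emph{admissible} if it is an integer vector with $0<\|\bb\|_1\le2K$. Every difference of distinct members of $\mathcal{W}_K$ is admissible, and $\bS\bb\ne\mathbf{0}$ for admissible $\bb$. Each codeword will have two blocks. The first is long and has small norm, and it handles the case $\|\bS\bb\|_1>\Delta$. The second is short and carries most of the norm, and it handles the remaining case.

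\subsection{Differences of Large Norm}

We need a linear map $\mathbf{A}:\mathbb{R}^M\to\mathbb{R}^{M'}$, with $M'\le(1+\delta)M$, such that
\begin{equation}
\|\mathbf{A}\bz\|_p\ge\|\bz\|_q\ \text{ for all }\bz,\qquad\|\mathbf{A}\bs_x\|_p\le4\sqrt{p/\delta}\,\|\bs_x\|_q\ \text{ for at least $N$ indices }x.\label{eq:A}
\end{equation}
For $p\le2$, take the identity.

For $p>2$, let $h$ be the largest power of two not exceeding $\delta M$, and let $M'$ be the least multiple of $h$ that is at least $M$. Then $M'\le(1+\delta)M$ and $M'/h\le4/\delta$. Let $\mathbf{U}$ be the $M'\times M'$ orthogonal block-diagonal matrix whose blocks are normalized Hadamard matrices of order $h$. Let $\boldsymbol{\Xi}$ be a diagonal matrix of independent uniform signs. After padding vectors with zeros, put
\[
\mathbf{A}=(M')^{1/2-1/p}\,\mathbf{U}\boldsymbol{\Xi}.
\]
H\"older's inequality gives the first part of (\ref{eq:A}). The entries of $\mathbf{U}$ have modulus at most $h^{-1/2}$, so Khintchine's inequality gives
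\[
\mathrm{E}\|\mathbf{A}\bs_x\|_p^p\le(pM'/h)^{p/2}\|\bs_x\|_2^p\le(4p/\delta)^{p/2}\|\bs_x\|_2^p.
\]
By Markov's inequality, each index satisfies the second inequality in (\ref{eq:A}) with probability at least $1/2$. Some choice of signs therefore works for at least $N$ of the $2N$ indices.

In either case, retain $N$ columns that satisfy (\ref{eq:A}), and define
\[
\mathbf{g}_x=d\,\Delta^{-1/q}\mathbf{A}\bs_x.
\]
By (\ref{eq:short}), $\|\mathbf{g}_x\|_p\le4\sqrt{p/\delta}\,K^{-\delta/q}\le\delta$. An integer vector $\bz$ satisfies $\|\bz\|_q^q\ge\|\bz\|_1$. Consequently,
\begin{equation}
\Big\|\sum_xb_x\mathbf{g}_x\Big\|_p\ge d\qquad\text{if $\bb$ is admissible and }\|\bS\bb\|_1>\Delta.\label{eq:large}
\end{equation}

\subsection{Differences of Small Norm}

Let $\mathcal{Z}$ be the set of vectors $\bS\bb$ with $\bb$ admissible and $\|\bS\bb\|_1\le\Delta$. Many weight vectors may have their images in $\mathcal{Z}$, but the set itself is small. With $\theta=K^{-\delta}\le1/2$,
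\[
|\mathcal{Z}|\le\theta^{-\Delta}\sum_{\bz\in\Z^M}\theta^{\|\bz\|_1}=\theta^{-\Delta}\Big(\frac{1+\theta}{1-\theta}\Big)^M\le e^{\Delta(\delta\log K+3)}<e^T,
\]
where $T=\lceil\Delta\log K\rceil$.

Choose a prime $\ell\le\log^2K$ uniformly at random, and then a uniformly random homomorphism $\psi:\Z^M\to\Z/\ell\Z$. Each $\bz\in\mathcal{Z}$ has a nonzero entry, of modulus at most $2KL$. This entry has $O(\log K)$ prime divisors, a vanishing fraction of the primes up to $\log^2K$. If $\ell$ is not one of them, then $\psi(\bz)$ is uniform modulo $\ell$. Since also $\mathrm{E}[1/\ell]\to0$, there is a bound $\eta_K\to0$ such that
\[
\Pr(\psi(\bz)=0)\le\eta_K\qquad\text{for all }\bz\in\mathcal{Z}.
\]

Take $T$ independent copies $(\ell_i,\psi_i)$. For a fixed $\bz\in\mathcal{Z}$, the probability that at least $\delta T$ of the $\psi_i$ vanish at $\bz$ is at most $2^T\eta_K^{\delta T}\le e^{-T}$. By the union bound, we can fix the copies so that every $\bz\in\mathcal{Z}$ has $\psi_i(\bz)\ne0$ for at least $(1-\delta)T$ indices $i$.

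Let $\mathbf{a}_x$ be the binary vector with $T$ segments whose $i$th segment, of length $\ell_i$, is the indicator of the residue $\psi_i(\bs_x)$. If the $i$th segment of $\sum_xb_x\mathbf{a}_x$ vanishes, then
\[
\psi_i(\bS\bb)=\sum_xb_x\psi_i(\bs_x)=0.
\]
Hence the integer vector $\sum_xb_x\mathbf{a}_x$ has at least $(1-\delta)T$ nonzero entries whenever $\bS\bb\in\mathcal{Z}$. Define
\[
\mathbf{h}_x=(1-\delta)T^{-1/p}\mathbf{a}_x.
\]
Then $\|\mathbf{h}_x\|_p=1-\delta$, and
\begin{equation}
\Big\|\sum_xb_x\mathbf{h}_x\Big\|_p\ge(1-\delta)^{1+1/p}\ge1-\varepsilon\ge d\qquad\text{if $\bb$ is admissible and }\|\bS\bb\|_1\le\Delta.\label{eq:small}
\end{equation}

\subsection{The Code}

The concatenation of $\mathbf{g}_x$ and $\mathbf{h}_x$ has norm at most one. Append one nonnegative coordinate that makes the norm exactly one, and take the result as codeword $x$. By (\ref{eq:large}) and (\ref{eq:small}), these codewords form an $l_p$-code of distance $d$ for $\mathcal{W}_K$. For $p\le2$, all their entries are nonnegative.

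Since $M\ge K$, the length is at most $(1+\delta)M+T\log^2K+1\le(1+2\delta)M$. Theorem~\ref{thm:sparse} and (\ref{eq:L}) now give
\[
m\le\frac{(1+2\delta)(1+\delta)}{1-4\delta}\cdot\frac{K\log(2N)}{\log(K^{1/q}/d)}\le(1+\varepsilon)\frac{K\log N}{\log(K^{1/q}/d)}.
\]
This proves Theorem~\ref{thm:length}, and with it Theorem~\ref{thm:exponent}.

\section{Proof of the Bound for Larger Weights}\label{sec:nonbinary}

We prove Proposition~\ref{prop:nonbinary}. Let $\mathbf{C}\in\mathbb{R}^{m\times N}$ be an $l_1$-code of distance $d$ for $\mathcal{B}_{K,t}$. Map each word $\mathbf{u}\in\{0,\dots,t\}^N$ to $\mathbf{Cu}$. If two distinct words differ in at most $2K$ positions, their difference is a difference of two members of $\mathcal{B}_{K,t}$. The distance between their images therefore lies in $[d,2tK]$.

We select words greedily. Choose an open ball of radius $d/2$ that contains the images of as many remaining words as possible, and select those words. Then remove all words, including the selected ones, whose images lie within $2tK+d/2$ of its center. Repeat until no word remains.

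By the usual volume argument, a ball of radius $2tK+d/2$ is covered by at most $(3+8tK/d)^m$ open balls of radius $d/2$. Hence at least a fraction $(3+8tK/d)^{-m}$ of all words is selected. The images of two selected words are at distance less than $d$ or more than $2tK$. The selected words thus have Hamming distance at least $2K+1$, and
\[
A_{t+1}(N,2K+1)\ge(t+1)^N(3+8tK/d)^{-m}.
\]
Applying this to a sequence of codes that attains $R_1(d,\mathcal{B}_{K,t})$ proves the proposition.

\section{Conclusions}\label{sec:concl}

For integer weights of bounded total magnitude, the sphere packing bound gives the correct leading term for superimposed codes in every $l_p$-norm with $p<\infty$. Neither a fixed minimum distance close to one nor, for $p\le2$, nonnegativity changes that term. Three questions are not resolved here: the exponent for $\mathcal{B}_{K,t}$ with $t\ge2$, the exact constant when $K$ is a fixed power of $N$, and efficient decoding of these codes in the presence of noise.

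\appendix

\subsection{Curves over Finite Fields}

Curves are smooth, projective and geometrically irreducible. In (F2)--(F4), the curve is defined over $\F_Q$, has genus $g$, and has a rational point $\infty$.

\emph{(F1) Modular curves} \cite{Ihara,TVZ}. For distinct primes $\ell$ and $P$, the reduction of $X_0(\ell)$ modulo $P$ is a curve of genus at most $(\ell+1)/12$. It has at least $(P-1)(\ell+1)/12$ points over $\F_{P^2}$, supplied by its supersingular points.

\emph{(F2) Consequences of the Hasse--Weil theorem} \cite[Ch.~5]{St}. The number of places of degree $n$ differs from $Q^n/n$ by less than $(2+7g)Q^{n/2}/n$. The number of divisor classes of degree zero is at most $(1+\sqrt{Q})^{2g}$, and hence at most $Q^{2g}$ for $Q\ge3$.

\emph{(F3) Riemann--Roch} \cite[Ch.~1]{St}. The Riemann--Roch space of a divisor of degree $k\ge2g-1$ has dimension $k+1-g$. In particular, for $k\ge2g$, some member of $\mathcal{L}(k)$ has pole order exactly $k$. Also, for a place $\pp\ne\infty$ of degree $n$, evaluation maps $\mathcal{L}(n+2g)$ onto the residue field of $\pp$, since its kernel has codimension $n$.

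\emph{(F4) The residue theorem} \cite[Ch.~4]{St}. Let $\phi$ have divisor $\sum_{\pp}b_{\pp}\pp$, supported away from $\infty$, and let $F$ have no pole outside $\infty$. Then
\[
\operatorname{res}_\infty\Big(F\,\frac{\mathrm{d}\phi}{\phi}\Big)+\sum_{\pp}b_{\pp}\Tr F(\pp)=0.
\]
This is the vanishing of the sum of the residues of $F\,\mathrm{d}\phi/\phi$ over the algebraic closure, with conjugate points grouped together.

\subsection{Approximating an Exponential by Grid Frequencies}

The next lemma is a form of the oversampling principle of \cite{DR}. We give a direct proof.

\begin{lemma}\label{lem:grid}
Let $J$ be a sufficiently large integer, $J'=J+\lceil J/\log J\rceil$ and $k_0=\lceil\log^4J\rceil$. For every real $\theta$ there is $\lambda:\Z/J'\Z\to\mathbb{C}$ with $\|\lambda\|_0\le2k_0$ and $\|\lambda\|_1\le k_0^2$ such that, for $j=0,\dots,J-1$,
\[
\Big|e(\theta j)-\sum_k\lambda(k)e(kj/J')\Big|\le32\,(\log J)^4\,e^{-(\log J)^2/4}.
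\]
\end{lemma}

\begin{IEEEproof}
Shifting the index $k$, we may assume that $\theta=\alpha/J'$ with $0\le\alpha<1$. Put
\[
\varphi=\frac{2\pi}{J'}\Big(j-\frac{J-1}{2}\Big),\qquad\zeta=e^{\ii\varphi},\qquad v=\frac{1-\zeta}{2}.
\]
Up to factors of modulus one that do not depend on $j$, the numbers $e(\theta j)$ and $e(j/J')$ equal $e^{\ii\alpha\varphi}$ and $\zeta$. It therefore suffices to approximate $e^{\ii\alpha\varphi}$ by a Laurent polynomial in $\zeta$.

We have $|\varphi|\le\pi J/J'<\pi$, so $|v|=|\sin(\varphi/2)|\le\rho$, where $\rho=\sin(\pi J/(2J'))$. The inequality $1-\cos(\pi s/2)\ge s^2$ on $[0,1]$ gives
\[
1-\rho\ge(1-J/J')^2\ge\frac1{4\log^2J}.
\]
Since $1-v=\cos(\varphi/2)e^{\ii\varphi/2}$ and $\cos(\varphi/2)>0$, the principal powers satisfy
\[
e^{\ii\alpha\varphi}=(1-v)^{\alpha}(1-\bar v)^{-\alpha}=\sum_{k,k'\ge0}(-1)^{k+k'}\binom{\alpha}{k}\binom{-\alpha}{k'}v^k\bar v^{k'}.
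\]
All these binomial coefficients have modulus at most one. Retaining the terms with $k,k'<k_0$ causes an error of at most $2\rho^{k_0}/(1-\rho)^2$, which is within the stated bound.

The retained sum is a Laurent polynomial in $\zeta$ with fewer than $2k_0$ terms. As Laurent polynomials, $v$ and $\bar v=(1-\zeta^{-1})/2$ each have coefficients of total modulus one. The coefficients of the retained sum therefore have total modulus at most $k_0^2$.
\end{IEEEproof}

\end{document}
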